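\documentclass[a4paper, 12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exm}[Thm]{Example}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\newcommand{\R}{\mathbb{R}}

\title[Strong convergence and non-uniform lattices]
{Strong convergence and induction from non-uniform lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We prove the induction principle for strong convergence without the cocompactness assumption:
if unitary representations of a lattice in a semisimple Lie group converge strongly to the regular representation, then so do the induced representations.
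For other limits the principle can fail, but induction still respects the integrability exponent.
The main tool is that the integrability exponent of a parabolically induced representation depends only on the action of the Levi subgroup.
\end{abstract}
\maketitle

\section{Introduction}
Strong convergence of unitary representations, first established for free groups in \cite{HT},
has become a standard way to produce graphs and manifolds with optimal spectral gaps
(see e.g., \cite{BC}, \cite{HM}, \cite{MT}).
The passage from groups to geometry is provided by the \emph{induction principle} (\cite{Mag}, Theorem 3.1; see also \cite{MT}).
It says that induction from a cocompact lattice $\Gamma$ to the ambient group $G$ preserves strong convergence.
In particular, for the regular representations,
\[\sigma_n\to\lambda_\Gamma \text{ strongly}\quad\Longrightarrow\quad \Ind_\Gamma^G\sigma_n\to\lambda_G\text{ strongly}.\]
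This one statement controls the Laplacians on all homogeneous vector bundles.

The proof rests on the fact that a function in $C_c(G)$ acts on the induced representation through finitely many elements of $\Gamma$.
This is false for non-uniform lattices, and Magee names the lack of a non-uniform version as one of the two shortcomings of the principle (\cite{Mag}, Section 3.1).
Hide and Magee \cite{HM} treat the Laplacian on functions on cusped hyperbolic surfaces by patching resolvents.
See \cite{BMP} for the Laplacian on functions on more general manifolds, below the essential spectrum.
In rank one, the cusp groups are amenable.
In higher rank they usually are not. The cusps may then carry non-tempered spectrum,
and they involve elements of $\Gamma$ of unbounded length, about which strong convergence says nothing directly.

In this paper, we prove the above implication for every lattice in a connected semisimple Lie group with finite center and no compact factors (Theorem \ref{Thm:regular}).
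It follows from a result for arbitrary limits:
if $\sigma_n\to\sigma$ strongly and $\Ind_\Gamma^G\sigma$ is almost $L^p$, then the representations $\Ind_\Gamma^G\sigma_n$ are asymptotically almost $L^p$ (Theorem \ref{Thm:Lp}).
We also show that the cocompact statement does not extend verbatim.
It fails for the trivial limit on a congruence subgroup of $PSL(2,\mathbb{Z})$,
and for the regular limit on a lattice in a totally disconnected group.
We do not obtain rates of convergence, which is the other problem mentioned in \cite{Mag}.

The proof follows vectors escaping into a cusp. After rescaling, they converge to a vector in a representation induced from a parabolic subgroup $P=LN$.
Strong convergence controls the action of $L$ in this limit, but not that of $N$.
We show that the action of $N$ has no influence on the decay of the induced representation (Proposition \ref{Prop:parabolic}).
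For representations on homogeneous spaces, comparisons of this kind underlie the temperedness criterion of Benoist and Kobayashi,
and the question for general representations of $P$ goes back to their work \cite{BK2}, \cite{BK4}.

\section{Preliminaries}
Our references are \cite{BHV} for induction and weak containment, \cite{Wal} for representations of semisimple groups, and \cite{Rag} for lattices.

\subsection{Notations}
Except in Example \ref{Exm:tdlc}, $G$ is a connected semisimple Lie group with finite center and no compact factors,
$K$ is a maximal compact subgroup, and $\Gamma$ is a lattice in $G$.
Lie algebras are denoted by the corresponding gothic letters.

We fix a maximal connected $\R$-split torus $A_0$ and an open Weyl chamber $\mathfrak a_0^+$.
Let $U$ and $\bar U$ be the unipotent subgroups given by the positive and the negative roots.
Let $\rho$ be half the sum of the positive roots, with multiplicities, and put $Q_0:=Z_G(A_0)U$.

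Representations are unitary and strongly continuous, of any dimension.
The symbol `$\prec$' stands for weak containment. It is preserved by restriction and by induction.
We write $\pi^\infty$ and $\pi^{-\infty}$ for the smooth vectors and the distribution vectors of $\pi$.

\subsection*{Induced representations}
Let $H$ be a closed subgroup of a unimodular Lie group $R$, and let $\tau$ be a representation of $H$ on $V$.
We realize $\Ind_H^R\tau$ by left translations on functions $\xi\colon R\to V$ with
\[\xi(xh)=\delta_H(h)^{-1/2}\tau(h)^{-1}\xi(x),\]
where $\delta_H(h):=|\det\Ad(h)|_{\mathfrak h}|$.
The inner product is $\int_R\beta(x)\langle\xi(x),\eta(x)\rangle dx$, where $\beta$ is a Bruhat function.
Thus $\beta\geq0$ is continuous, and $\supp(\beta)\cap CH$ is compact for every compact set $C$.
We have
\begin{equation}\label{eq:local}
\int_C\|\xi(x)\|^2dx\leq c_C\|\xi\|^2
\end{equation}
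with a constant $c_C$ independent of $\tau$.
When $R/H$ is compact, the smooth vectors are exactly the smooth functions in this space \cite{Pou}.

\subsection*{Ultraproducts}
Fix a free ultrafilter $\omega$ on $\mathbb N$. Let $(\tau_n)$ be a sequence of representations of $H$.
We call a bounded sequence of vectors $(v_n)$ \emph{equicontinuous} if $\sup_n\|\tau_n(h)v_n-v_n\|\to0$ as $h\to e$.
The closure of the set of these sequences in the Hilbert space ultraproduct carries a representation $\tau_\omega$ of $H$.
If $\tau_n=\tau$ for all $n$, then $\tau_\omega\prec\tau$.

\subsection{Strong convergence and decay of matrix coefficients}
\begin{Def}
Representations $\pi_n$ of a locally compact group $H$ \emph{converge strongly} to $\pi$ if
$\|\pi_n(f)\|\to\|\pi(f)\|$ for all $f\in C_c(H)$.
\end{Def}
Let $2\leq p<\infty$. A representation $\pi$ of $G$ is \emph{almost $L^p$} if
$\langle\pi(\cdot)\xi,\xi\rangle\in\bigcap_{q>p}L^q(G)$ for a dense set of vectors $\xi$.
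For $f\in C_c(G)$, put
\[\|f\|_{(p)}:=\sup\{\|\pi(f)\|:\pi\text{ is almost }L^p\}.\]

\begin{Thm}[\cite{CHH} for $p=2$; \cite{SW}, \cite{Cow}]\label{Thm:decay}
\leavevmode
\begin{enumerate}[\upshape(1)]
\item A representation $\pi$ is almost $L^p$ if and only if $\|\pi(f)\|\leq\|f\|_{(p)}$ for all $f\in C_c(G)$.
Moreover $\|f\|_{(2)}=\|\lambda_G(f)\|$.
\item If $\pi$ is almost $L^p$, then for all $\xi,\eta\in\pi^\infty$, $Z\in\mathfrak a_0^+$, and $\theta<2/p$,
\[\langle\pi(\exp tZ)\xi,\eta\rangle=O(e^{-\theta\rho(Z)t})\quad\text{as }t\to+\infty.\]
\end{enumerate}
\end{Thm}
By (1), being almost $L^p$ passes to weakly contained representations,
and it can be tested on the irreducible representations weakly contained in $\pi$.
For an irreducible representation, its failure is detected by a distribution vector.

\begin{Thm}[\cite{CM}, \cite{Cas}, see also \cite{Wal}]\label{Thm:exponent}
Let $\pi$ be an irreducible representation of $G$ which is not almost $L^p$.
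Then there are $Z\in\mathfrak a_0^+$, $\nu\in\mathbb C$, and a nonzero $U$-invariant, $Q_0$-finite vector $\ell\in\pi^{-\infty}$ such that
\[\pi(\exp tZ)\ell=e^{\nu t}\ell\quad(t\in\R),\qquad \operatorname{Re}\nu>-(2/p)\rho(Z).\]
\end{Thm}
We recall how this formulation is obtained.
The $\mathfrak u$-invariant functionals on the $K$-finite vectors form a finite dimensional $Q_0$-module.
They are continuous on $\pi^\infty$ by the Casselman--Wallach theorem.
If all $\mathfrak a_0$-weights of this module had real part at most $-(2/p)\rho$ on $\mathfrak a_0^+$,
then the $K$-finite coefficients would be bounded on the chamber by a polynomial times $e^{-(2/p)\rho}$ (\cite{Wal}, Theorem 4.3.5).
So $\pi$ would be almost $L^p$. Take for $\ell$ an eigenvector whose weight violates this inequality.

\subsection{Reduction theory}
\begin{Thm}[\cite{Bor}, \cite{GR}, \cite{Mar}]\label{Thm:reduction}
There are a compact set $C_0\subset G$, connected $\R$-split tori $A_1,\dots,A_r$, and bases $\Delta_i$ of $\mathfrak a_i^\ast$ with the following properties.
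\begin{enumerate}[\upshape(1)]
\item Every root of $\mathfrak a_i$ in $\mathfrak g$ is a non-negative or a non-positive combination of $\Delta_i$.
With $A_i^-:=\{a\in A_i:\alpha(\log a)\leq0\text{ for all }\alpha\in\Delta_i\}$, we have $G=\bigcup_iC_0A_i^-\Gamma$.
\item For $I\subset\Delta_i$, put $A:=\exp\bigcap_{\alpha\in I}\ker\alpha$ and $L:=Z_G(A)$.
Let $\mathfrak n$ be the sum of the root spaces of the positive roots not vanishing on $\mathfrak a$,
and let $P:=LN$ be the associated parabolic subgroup.
Then $L=M\times A$ for a closed subgroup $M$ such that $\Gamma_P:=\Gamma\cap P$ is a lattice in $S:=MN$.
The group $\Gamma_N:=\Gamma\cap N$ is cocompact in $N$.
\item For $\alpha\in\Delta_i$, let $N_\alpha$ be the group $N$ associated with $I=\Delta_i\setminus\{\alpha\}$.
Then the forms $\chi_\alpha(Z):=\operatorname{tr}(\operatorname{ad}Z|_{\mathfrak n_\alpha})$, $\alpha\in\Delta_i$, are a basis of $\mathfrak a_i^\ast$.
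\end{enumerate}
\end{Thm}
For arithmetic lattices, (1) is the covering of $G/\Gamma$ by finitely many Siegel sets,
the groups in (2) are rational parabolic subgroups,
and the $\chi_\alpha$ are positive multiples of the fundamental weights (\cite{Bor}, Sections 12--15).
The rank one case is in \cite{GR}.
The assertions are stable under products, commensurability, and finite coverings of $G$,
so the general case follows from the arithmeticity theorem \cite{Mar}.
Note that $I=\Delta_i$ gives $P=S=G$ and $A=N=\{e\}$. This case is allowed below.

\section{Main Theorems}
We need to exchange induction and ultraproducts. This is possible for vectors which have been cut off and then mollified,
since they become compactly supported continuous functions with uniform bounds.
(For the same device in crossed products, see Lemma 3.4 and Proposition 3.5 of \cite{Suz}.)

\begin{Lem}\label{Lem:mollify}
Let $H$ be a closed subgroup of a unimodular Lie group $R$, and put $\pi_n:=\Ind_H^R\tau_n$ and $\pi:=\Ind_H^R\tau_\omega$.
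Let $\xi_n$ be a bounded sequence of vectors of $\pi_n$ supported in a fixed compact subset of $R/H$.
For $h\in C_c(R)$, put $\zeta_n:=\pi_n(h)\xi_n$.
Then $\zeta(x):=(\zeta_n(x))_\omega$ defines a vector of $\pi$.
If $\zeta_n'$ and $\zeta'$ are obtained in the same way, then
\[\lim_\omega\langle\pi_n(g)\zeta_n,\zeta'_n\rangle=\langle\pi(g)\zeta,\zeta'\rangle\]
uniformly for $g$ in compact subsets of $R$.
\end{Lem}
\begin{proof}
We have $\zeta_n(x)=\int_Rh(xy^{-1})\xi_n(y)dy$.
By \eqref{eq:local} and the Cauchy--Schwarz inequality, the functions $\zeta_n$ are uniformly bounded and equicontinuous on compact sets.
By their $H$-equivariance, each sequence $(\zeta_n(x))_n$ is equicontinuous for $(\tau_n)$.
Thus $\zeta$ is a continuous equivariant function with compact support in $R/H$.
The scalar functions $(g,x)\mapsto\langle\zeta_n(g^{-1}x),\zeta_n'(x)\rangle$ are equicontinuous on compact sets, so they converge along $\omega$ locally uniformly.
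Integrating against $\beta$ gives the formula.
\end{proof}

The next proposition is the heart of the proof.
Let $P=LN$ be a Levi decomposition of a parabolic subgroup of $G$.
For a representation $\tau$ of $P$, denote by $\tau^\flat$ the representation which agrees with $\tau$ on $L$ and is trivial on $N$.
We compare the two induced representations by examining the support of an invariant distribution, as in Bruhat's method \cite{Bru}.

\begin{Prop}\label{Prop:parabolic}
The representation $\Ind_P^G\tau$ is almost $L^p$ if and only if $\Ind_P^G\tau^\flat$ is almost $L^p$.
\end{Prop}
\begin{proof}
Conjugating $\tau$ by central elements of $L$ which contract $N$ shows $\tau^\flat\prec\tau$. This gives the `only if' part.

For the converse, we may assume $A_0\subset L$ and $Q_0\subset P$.
Put $\pi:=\Ind_P^G\tau$ and $\pi^\flat:=\Ind_P^G\tau^\flat$.
Suppose that $\pi^\flat$ is almost $L^p$ and that some irreducible $\pi_1\prec\pi$ is not.

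We first arrange that $\pi_1\subset\pi$.
The coefficient of a unit vector $v$ of $\pi_1$ is a locally uniform limit of coefficients of unit vectors $\xi_n$ of $\pi$ (\cite{BHV}, Proposition F.1.4).
Choose $h\in C_c(G)$ with $\pi_1(h)v\neq0$.
Since $G/P$ is compact, Lemma \ref{Lem:mollify} gives a vector of $\Ind_P^G\tau_\omega$ with the same coefficient as $\pi_1(h)v$.
Hence $\pi_1\subset\Ind_P^G\tau_\omega$.
As $\tau_\omega|_L\prec\tau|_L$, we have $\Ind_P^G(\tau_\omega)^\flat\prec\pi^\flat$.
So we may replace $\tau$ by $\tau_\omega$.

Take $Z$, $\nu$, and $\ell\in\pi_1^{-\infty}\subset\pi^{-\infty}$ as in Theorem \ref{Thm:exponent}, and put $a_t:=\exp tZ$.
Since $\pi^\infty$ is a $C^\infty(G/P)$-module, $\ell$ has a support $Y\subset G/P$.
It is nonempty, closed, and invariant under $U$ and $a_t$.
By the Bruhat decomposition, $Y$ is a finite union of $U$-orbits, and one of them is open in $Y$.
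Write this orbit as $Ux$, where $x=wP$ and $w$ normalizes $A_0$.

Let $\bar N$ be opposite to $N$. We identify the open set $\Omega:=w\bar NP/P$ with the vector space $\Ad(w)\bar{\mathfrak n}$ by $X\mapsto\exp(X)x$.
Then $a_t$ acts on $\Omega$ by $\Ad(a_t)$, and $Ux$ is the subspace $\mathfrak u\cap\Ad(w)\bar{\mathfrak n}$.
Choose a Euclidean norm for which the root spaces are orthogonal, and let $B_s\subset\Omega$ be the open ball of radius $s$.
For $t\geq0$, the map $a_{-t}$ does not increase norms on $Ux$.
Fix $s>0$ with $Y\cap B_{2s}\subset Ux$.
Since $x\in Y$, there is $\eta\in\pi^\infty$ supported in $B_s$ with $\langle\ell,\eta\rangle\neq0$.

Choose $k\in C_c^\infty(\bar U)$ of integral one whose support $D$ satisfies $DB_{2s}\subset B_{3s}$, and put
\[\xi:=\int_{\bar U}k(\bar u)\pi(\bar u)\ell\,d\bar u.\]
Since $\ell$ is $Q_0$-finite, $\ell=\pi(k')\ell$ for some $k'\in C_c^\infty(Q_0)$.
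As $\bar UQ_0$ is open in $G$, we get $\xi\in\pi(C_c^\infty(G))\ell\subset\pi^\infty$.
The support of $\xi$ is contained in $DY$.
Since $a_tDa_{-t}$ shrinks to $e$ as $t\to+\infty$,
\begin{equation}\label{eq:leading}
e^{-\nu t}\langle\pi(a_t)\xi,\eta\rangle=\int_{\bar U}k(\bar u)\langle\pi(a_t\bar ua_{-t})\ell,\eta\rangle d\bar u\longrightarrow\langle\ell,\eta\rangle\neq0.
\end{equation}

We next show that only the part of $\xi$ near $x$ contributes to \eqref{eq:leading}.
Let $y=\bar uz$ with $\bar u\in D$, $z\in Y$, and suppose $a_ty\in B_s$.
If $t$ is large, independently of $y$, then
\[a_tz=(a_t\bar ua_{-t})^{-1}a_ty\in Y\cap B_{2s}\subset Ux.\]
Hence $z\in B_{2s}$ and $y\in B_{3s}$.
Take $\varphi\in C_c^\infty(\Omega)$ equal to $1$ on $B_{3s}$. Then
\begin{equation}\label{eq:cut}
\langle\pi(a_t)\xi,\eta\rangle=\langle\pi(a_t)(\varphi\xi),\eta\rangle\quad\text{for all large }t.
\end{equation}

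Finally we pass to $\pi^\flat$. Let $V$ be the space of $\tau$.
Restriction to $w\bar N$ identifies the spaces of both $\pi$ and $\pi^\flat$ with $L^2(\bar N,V)$.
The resulting unitary $J$ from $\pi$ to $\pi^\flat$ is given by
\[(J\zeta)(w\bar nlu)=\zeta(w\bar nl);\quad\bar n\in\bar N,\ l\in L,\ u\in N.\]
It intertwines the actions of $wLw^{-1}$, and hence those of $a_t$.
The formula also shows that $J$ maps smooth functions with compact support in $\Omega$ to smooth functions.
So $J(\varphi\xi)$ and $J\eta$ are smooth vectors of $\pi^\flat$.
By Theorem \ref{Thm:decay} (2), the right side of \eqref{eq:cut} is $O(e^{-\theta\rho(Z)t})$ for all $\theta<2/p$.
Now \eqref{eq:leading} yields $\operatorname{Re}\nu\leq-(2/p)\rho(Z)$, a contradiction.
\end{proof}

We now turn to the lattice.
The following lemma is a form of operator norm localization (cf.~\cite{CTWY}), uniform in the representation.

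\begin{Lem}\label{Lem:localize}
Let $f\in C_c(G)$ and $\varepsilon>0$. Then there is a compact set $C\subset G$ with the following property.
For every nonzero representation $\sigma$ of $\Gamma$, the representation $\pi:=\Ind_\Gamma^G\sigma$ has a unit vector $\xi$,
supported in $Cx$ for some $x\in G/\Gamma$, such that $\|\pi(f)\xi\|\geq\|\pi(f)\|-\varepsilon$.
\end{Lem}
\begin{proof}
Equip $\mathfrak g$ and its exterior powers with $K$-invariant inner products.
For $\alpha\in\Delta_i$, let $v_\alpha$ span the top exterior power of $\mathfrak n_\alpha$.
For $\gamma\in\Gamma$, the group $\gamma N_\alpha\gamma^{-1}$ is a $K$-conjugate of $N_\alpha$.
Its intersection with $\Gamma$ has covolume proportional to $\|\gamma v_\alpha\|$.
Since $\Gamma$ is discrete, these covolumes are bounded below. Hence
\[\Phi_\alpha(g\Gamma):=\log\inf_{\gamma\in\Gamma}\|g\gamma v_\alpha\|\]
is finite. The difference $\Phi_\alpha(gx)-\Phi_\alpha(x)$ is bounded for $g$ in a compact set, uniformly in $x$.
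Every weight of $\mathfrak a_i$ on the span of $Gv_\alpha$ is $\chi_\alpha$ minus a non-negative combination of $\Delta_i$.
So there is $c>0$ with $\|av\|\geq ce^{\chi_\alpha(\log a)}\|v\|$ for all $a\in A_i^-$ and all $v$ in this span. Therefore
\[\Phi_\alpha(a\Gamma)=\chi_\alpha(\log a)+O(1)\quad\text{for }a\in A_i^-.\]
Let $\Phi\colon G/\Gamma\to\R^d$ have as coordinates the $\Phi_\alpha$ for all $i$ and $\alpha\in\Delta_i$.
By Theorem \ref{Thm:reduction} (1) and (3), the preimage under $\Phi$ of a ball is covered by $r$ sets $C_1x_1,\dots,C_1x_r$,
where the compact set $C_1\ni e$ depends only on the radius.

Put $B:=\supp(f)\cup\{e\}$ and fix $\varepsilon'>0$ with $\varepsilon'\|f\|_1<\varepsilon$.
Choose $\psi\in C_c(\R^d)$ with $\|\psi\|_2=1$ which varies so slowly that the functions $\varphi_t(x):=\psi(\Phi(x)-t)$ satisfy
\[\int_{\R^d}|\varphi_t(gx)-\varphi_t(x)|^2dt\leq(\varepsilon')^2\quad\text{for }g\in B,\ x\in G/\Gamma.\]
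The map $T\xi:=(\varphi_t\xi)_{t\in\R^d}$ is an isometry, and $\|T\pi(f)-(1\otimes\pi(f))T\|<\varepsilon$.
Hence some nonzero vector $\xi'=\varphi_t\xi$ satisfies $\|\pi(f)\xi'\|\geq(\|\pi(f)\|-\varepsilon)\|\xi'\|$.
It is supported in a union $\bigcup_iC_1x_i$ as above, with $C_1$ depending only on $\psi$.

Join $i$ and $j$ when $BC_1x_i$ meets $BC_1x_j$.
The components of this graph split $\xi'$ into orthogonal pieces whose images under $\pi(f)$ are also orthogonal.
One nonzero piece satisfies the same inequality.
It is supported in $Cx_i$ for some $i$, where $C:=C_1(C_1^{-1}B^{-1}BC_1)^r$.
\end{proof}

By a \emph{cusp sequence} we mean a parabolic subgroup $P=MAN$ as in Theorem \ref{Thm:reduction} (2),
together with elements $a_n\in A$ such that $\Ad(a_n)|_{\mathfrak n}\to0$.
We include proofs of the following two standard facts.

\begin{Lem}\label{Lem:cusp}
\leavevmode
\begin{enumerate}[\upshape(1)]
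\item Every sequence in $G/\Gamma$ has a subsequence of the form $c_na_n\Gamma$, where $(c_n)$ is bounded and $(P,(a_n))$ is a cusp sequence.
\item For a cusp sequence and a compact set $C\subset G$, the natural map $Ca_n\Gamma_P/\Gamma_P\to G/\Gamma$ is injective for all large $n$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1): Pass to a subsequence lying in $C_0b_n\Gamma$, where $b_n\in A_i^-$ for a fixed $i$,
and each $\alpha(\log b_n)$, $\alpha\in\Delta_i$, is either bounded or tends to $-\infty$.
Let $I$ be the set of $\alpha$ of the first kind.
Define $a_n$ by $\alpha(\log a_n)=0$ for $\alpha\in I$ and $\alpha(\log a_n)=\alpha(\log b_n)$ otherwise.

\noindent
(2): We must show that, for large $n$, every $\gamma\in\Gamma$ with $a_n\gamma a_n^{-1}\in C^{-1}C$ lies in $P$.
Let $F$ be a finite generating set of $\Gamma_N$.
For large $n$, the subset $a_n(F\cup\gamma F\gamma^{-1})a_n^{-1}$ of the discrete group $a_n\Gamma a_n^{-1}$ lies in a Zassenhaus neighborhood (\cite{Rag}, Theorem 8.16).
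Hence $\Gamma_N$ and $\gamma\Gamma_N\gamma^{-1}$ generate a nilpotent group.
Taking Zariski closures in the adjoint group, we see that $N$ and $\gamma N\gamma^{-1}$ generate a nilpotent, hence unipotent, group.
It lies in the unipotent radical of a minimal parabolic subgroup $Q$.
Taking orthogonal complements for the Killing form gives $\mathfrak q\subset\mathfrak p\cap\Ad(\gamma)\mathfrak p$.
Conjugate parabolic subalgebras containing a common minimal one coincide. Thus $\gamma$ normalizes $\mathfrak p$, that is, $\gamma\in P$.
\end{proof}

Let $f\in C_c(G)$. Apply (2) to $C\cup\supp(f)C$.
For large $n$ and any $\sigma$, the vectors of $\Ind_\Gamma^G\sigma$ supported in $Ca_n\Gamma$ then correspond bijectively to the vectors of $\Ind_{\Gamma_P}^G\sigma$ supported in $Ca_n\Gamma_P$.
This correspondence preserves the norm of a vector and the norm of its image under $f$.
We refer to it as \emph{unfolding}.

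\begin{Lem}\label{Lem:constant}
Let $(P,(a_n))$ be a cusp sequence and $\sigma$ a representation of $\Gamma$.
Let $\pi_P$ be the subrepresentation of $\Ind_{\Gamma_P}^G\sigma$ on the right $N$-invariant functions.
Then $\pi_P\prec\Ind_\Gamma^G\sigma$.
\end{Lem}
\begin{proof}
Write $N=D\Gamma_N$ with $D$ compact. In particular $N\Gamma_P$ is closed.
The vectors $\xi$ of $\pi_P$ supported in $CN\Gamma_P$ for some compact set $C$ are dense.
For $a\in A$, put $(R_a\xi)(x):=\xi(xa^{-1})$.
Since $a\gamma a^{-1}\in N\gamma$ for $\gamma\in\Gamma_P$, the operator $R_a$ preserves the space of $\pi_P$.
It commutes with $G$. It is a scalar multiple of a unitary, because right translation by $a$ scales the invariant measure on $G/N\Gamma_P$.
The support of $R_{a_n}\xi$ is contained in
\[Ca_nN\Gamma_P=C(a_nDa_n^{-1})a_n\Gamma_P,\]
and the sets $a_nDa_n^{-1}$ are uniformly bounded.
Unfolding $R_{a_n}\xi$ for large $n$ gives
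$\|\pi_P(f)\xi\|\leq\|(\Ind_\Gamma^G\sigma)(f)\|\,\|\xi\|$ for all $f\in C_c(G)$.
\end{proof}

We can now prove the main results.

\begin{Thm}\label{Thm:Lp}
Let $\Gamma$ be a lattice in $G$. Let $\sigma_n$ and $\sigma$ be representations of $\Gamma$ with
$\limsup_n\|\sigma_n(z)\|\leq\|\sigma(z)\|$ for all $z\in\mathbb C[\Gamma]$.
If $\Ind_\Gamma^G\sigma$ is almost $L^p$, then
\[\limsup_n\|(\Ind_\Gamma^G\sigma_n)(f)\|\leq\|f\|_{(p)}\quad\text{for all }f\in C_c(G).\]
\end{Thm}
\begin{proof}
Put $\pi_n:=\Ind_\Gamma^G\sigma_n$, and fix $f\in C_c(G)$ and $\varepsilon>0$.
We may assume that $\|\pi_n(f)\|$ converges and that all $\sigma_n$ are nonzero.
By Lemmas \ref{Lem:localize} and \ref{Lem:cusp}, after passing to a subsequence and unfolding,
we have a cusp sequence $(P,(a_n))$, a compact set $C$, and unit vectors $\xi_n$ of $\Ind_{\Gamma_P}^G\sigma_n$ supported in $Ca_n\Gamma_P$ with
\begin{equation}\label{eq:almost}
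\|(\Ind_{\Gamma_P}^G\sigma_n)(f)\xi_n\|\geq\|\pi_n(f)\|-\varepsilon.
\end{equation}

We first rescale these vectors. The group $S=MN$ is unimodular, as it has a lattice.
Consider its two representations on the same space
\[\kappa_n:=\Ind_{\Gamma_P}^S\sigma_n,\qquad\kappa_n'(s):=\kappa_n(a_n^{-1}sa_n).\]
For suitable constants $c_n>0$, the formula
\[\tilde\xi(x)(s):=c_n\xi(xa_ns);\quad x\in G,\ s\in S\]
defines a unitary equivalence from $\Ind_{\Gamma_P}^G\sigma_n$ to $\Ind_S^G\kappa_n'$.
The vectors $\tilde\xi_n$ are supported in the compact subset $CS/S$ of $G/S$.
Since conjugation by $a_n$ is trivial on $S/N$, the value $\tilde\xi_n(x)$ is supported in
\begin{equation}\label{eq:support}
(x^{-1}C\cap S)N\Gamma_P/\Gamma_P.
\end{equation}
This is a compact subset of $S/\Gamma_P$ which does not depend on $n$.

In the ultraproduct of the spaces of the $\kappa_n$, let $W$ be the closure of the set of sequences $(v_n)$
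which are equicontinuous for $(\kappa'_n)$ and supported in a common compact subset of $S/\Gamma_P$.
Every compact subset of $S/\Gamma_P$ lies in a compact $N$-invariant one, and $a_n^{-1}sa_n\in sN$.
So $W$ is invariant under $\kappa'_\omega$. Put $\kappa':=\kappa'_\omega|_W$.

Choose $h\in C_c(G)$ with $\|h\|_1=1$ and $\|f\ast h-f\|_1<\varepsilon$, and apply Lemma \ref{Lem:mollify} to $(\tilde\xi_n)$ and $h$.
The resulting vector $\zeta$ has norm at most one, and by \eqref{eq:support} it takes its values in $W$.
Together with \eqref{eq:almost}, this gives
\[\lim_n\|\pi_n(f)\|\leq\|(\Ind_S^G\kappa')(f)\zeta\|+2\varepsilon.\]
It therefore suffices to show that $\Ind_S^G\kappa'$ is almost $L^p$.

We next compare $\kappa'$ with the unscaled action $\kappa(s):=(\kappa_n(s))_\omega$. We have
\[\kappa_n(m)=\kappa_n'(m)\quad(m\in M),\qquad\kappa_n(u)=\kappa_n'(a_nua_n^{-1})\quad(u\in N).\]
Since $\Ad(a_n)|_{\mathfrak n}\to0$, each sequence $(v_n)$ in the definition of $W$ is also equicontinuous for $(\kappa_n)$,
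and its class is fixed by $\kappa(N)$.
Thus $\kappa|_W$ agrees with $\kappa'$ on $M$ and is trivial on $N$.

By equicontinuity, $(v_n)_\omega$ is a limit of vectors $(\kappa_n(h')v_n)_\omega$ with $h'\in C_c(S)$.
Lemma \ref{Lem:mollify}, applied to $\Gamma_P\subset S$, maps the closed span of these vectors isometrically and equivariantly into $\Ind_{\Gamma_P}^S\sigma_\omega$.
So $\kappa|_W$ embeds into the $N$-fixed part of $\Ind_{\Gamma_P}^S\sigma_\omega$.
By induction in stages, $\Ind_S^G(\kappa|_W)$ embeds into the right $N$-invariant part of $\Ind_{\Gamma_P}^G\sigma_\omega$.
The hypothesis gives $\sigma_\omega\prec\sigma$. Hence Lemma \ref{Lem:constant} yields
\[\Ind_S^G(\kappa|_W)\prec\Ind_\Gamma^G\sigma_\omega\prec\Ind_\Gamma^G\sigma.\]
In particular $\Ind_S^G(\kappa|_W)$ is almost $L^p$.

Finally put $\tau:=\Ind_S^P\kappa'$. Since $P/S=L/M$, we have $\tau|_L\cong\Ind_M^L(\kappa'|_M)$.
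Therefore $\tau^\flat\cong\Ind_S^P(\kappa|_W)$.
We have just seen that $\Ind_P^G\tau^\flat$ is almost $L^p$.
By Proposition \ref{Prop:parabolic}, so is $\Ind_P^G\tau\cong\Ind_S^G\kappa'$.
\end{proof}

\begin{Thm}\label{Thm:regular}
Let $\Gamma$ be a lattice in a connected semisimple Lie group $G$ with finite center and no compact factors.
If $\sigma_n$ converges strongly to $\lambda_\Gamma$, then $\Ind_\Gamma^G\sigma_n$ converges strongly to $\lambda_G$.
\end{Thm}
\begin{proof}
Since $\Ind_\Gamma^G\lambda_\Gamma=\lambda_G$, the upper bound is Theorem \ref{Thm:Lp} for $p=2$.
For every infinite set $I\subset\mathbb N$ we have $\lambda_\Gamma\prec\bigoplus_{n\in I}\sigma_n$,
and hence $\lambda_G\prec\bigoplus_{n\in I}\Ind_\Gamma^G\sigma_n$.
This shows $\liminf_n\|(\Ind_\Gamma^G\sigma_n)(f)\|\geq\|\lambda_G(f)\|$.
\end{proof}

We record the geometric consequence. Let $X:=G/K$, and let $E$ be a finite dimensional representation of $K$.
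Denote by $D_X$ the self-adjoint operator given by minus the Casimir element on $L^2$-sections of the associated bundle over $X$.
Denote by $D_\sigma$ the corresponding operator over $\Gamma\backslash X$, twisted by the flat bundle of $\sigma$.
By Kuga's lemma, these operators include the Hodge Laplacians in all degrees.

\begin{Cor}\label{Cor:spectrum}
Suppose that $\sigma_n$ converges strongly to $\lambda_\Gamma$.
Then a compact subset of $\R$ disjoint from the spectrum of $D_X$ is disjoint from the spectrum of $D_{\sigma_n}$ for all large $n$.
An open set meeting the spectrum of $D_X$ meets that of $D_{\sigma_n}$ for all large $n$.
\end{Cor}
\begin{proof}
The heat kernel $k$ of $D_X$ at time one lies in $L^1(G)\otimes\End(E)$.
It acts in $\lambda_G$ as $e^{-D_X}\oplus0$ and in $\Ind_\Gamma^G\sigma$ as $e^{-D_\sigma}\oplus0$ (see \cite{BM}, Section 2).
By Theorem \ref{Thm:regular}, the representations $\Ind_\Gamma^G\sigma_n$ define an injective $\ast$-homomorphism from $\mathrm C^\ast_{\mathrm r}(G)$ into every norm ultraproduct of their operator algebras.
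It is completely isometric. Functional calculus for $k$ now gives $\|\psi(D_{\sigma_n})\|\to\|\psi(D_X)\|$ for all $\psi\in C_c(\R)$,
which implies both statements.
\end{proof}

\begin{Rem}
Finite dimensional representations converging strongly to $\lambda_\Gamma$ exist for every lattice which virtually embeds into a right-angled Artin group \cite{MT}.
This covers cusped hyperbolic $3$-manifolds and hyperbolic reflection groups of finite covolume (see \cite{Mag}, Section 2.3).
For these, Corollary \ref{Cor:spectrum} gives flat unitary bundles whose spectral gaps are asymptotically optimal on forms of all degrees at once.
Similarly, by \cite{BC}, the new part of $L^2$ of the unit tangent bundle of a random cover of a cusped hyperbolic surface converges strongly in probability to the regular representation of $PSL(2,\R)$.
The theorem of \cite{HM} is the case of $K$-fixed vectors.
\end{Rem}

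For cocompact lattices, the limit representation and the ambient group can be arbitrary.
We close with two examples showing that neither freedom survives in the non-uniform case.

\begin{Exm}
Let $G:=PSL(2,\R)$, and let $\Gamma$ be the principal congruence subgroup of level two.
The theta constants $\theta_2^4,\theta_3^4,\theta_4^4$ are modular forms of weight two for $\Gamma$ without zeros in the upper half plane.
Each vanishes at exactly one cusp, and these three cusps are distinct.
Put $u:=\theta_2^4\theta_3^4/\theta_4^8$. Then $\log u(\gamma z)=\log u(z)+2\pi i\,m(\gamma)$ for a homomorphism $m\colon\Gamma\to\mathbb Z$.
For $0<s<1$, the function $\theta_4^8u^s$ is a cusp form of weight four with the unitary character $\sigma_s:=e^{2\pi ism}$.
So $\Ind_\Gamma^G\sigma_s$ contains the holomorphic discrete series of weight four.
The representation $L^2(G/\Gamma)$ does not, since $\Gamma$ has no cusp forms of weight four.

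This discrete series is integrable. Hence one of its coefficients gives $f\in L^1(G)$
which acts as a nonzero projection in every $\Ind_\Gamma^G\sigma_s$ and as zero in $L^2(G/\Gamma)$.
Thus $\sigma_s$ converges strongly to the trivial representation as $s\to0$,
while $\Ind_\Gamma^G\sigma_s$ does not converge strongly to $L^2(G/\Gamma)$.
\end{Exm}

\begin{Exm}\label{Exm:tdlc}
Let $F$ be the free group of rank two.
By \cite{BC}, there are homomorphisms $\phi_n$ from $F$ to finite groups $H_n$ and representations $(\tau_n,V_n)$ of $H_n$
such that $\tau_n\circ\phi_n$ converges strongly to $\lambda_F$.
Put $\Lambda_n:=H_n\times\mathbb Z/2^n\mathbb Z$ and $Y_n:=\Lambda_n\sqcup H_n$.
Let $\Lambda_n$ act on both parts of $Y_n$ by left translations.
Let $F$ act trivially on the part $\Lambda_n$, and by right translations through $\phi_n$ on the part $H_n$.

Let $R$ be the restricted product of the groups $\operatorname{Sym}(Y_n)$ with respect to the stabilizers $K_n$ of the points $o_n:=e\in\Lambda_n$.
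The above commuting actions define a homomorphism $\iota\colon\Gamma\to R$, where $\Gamma:=F\times\bigoplus_n\Lambda_n$.
Embed $\Gamma$ into $G:=F\times R$ by $(g,l)\mapsto(g,\iota(g,l))$.
It meets the compact open subgroup $K:=\prod_nK_n$ trivially,
and its covolume is $\prod_n|Y_n|/|\Lambda_n|=\prod_n(1+2^{-n})<\infty$. So $\Gamma$ is a lattice.

Let $\Gamma$ act on $\End(V_n)$, with the Hilbert--Schmidt norm, by
\[\sigma_n(g,l)T:=\tau_n(\bar l_n)\,T\,\tau_n(\phi_n(g))^{-1},\]
where $\bar l_n$ is the $H_n$-coordinate of $l$.
Each $l$ acts trivially for large $n$, and $\bigoplus_n\Lambda_n$ is amenable.
Hence $\sigma_n\oplus\lambda_\Gamma$ converges strongly to $\lambda_\Gamma$.

Define $\Xi_n\colon Y_n\to\End(V_n)$ to be $\tau_n$ on $H_n$ and zero on $\Lambda_n$. This map is $\Gamma$-equivariant.
Letting $G$ act on $Y_n$ through $R$, we obtain a nonzero vector $x\mapsto\Xi_n(x^{-1}o_n)$ of $\Ind_\Gamma^G\sigma_n$.
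It is fixed by the non-amenable open subgroup $F\times K$.
Let $f$ be the normalized indicator function of $\Sigma\times K$, where $\Sigma$ is a finite symmetric generating set of $F$. Then
\[\|(\Ind_\Gamma^G(\sigma_n\oplus\lambda_\Gamma))(f)\|=1>\|\lambda_G(f)\|\quad\text{for all }n.\]
So Theorem \ref{Thm:regular} fails for general locally compact groups.
\end{Exm}

\end{document}
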